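\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lebot}{\le_\bot}
\newcommand{\leS}{\le_\bot^{\mathsf S}}
\newcommand{\leI}{\le_\bot^{\mathsf I}}
\newcommand{\leR}{\le_\bot^{\mathsf R}}
\newcommand{\leA}{\le_\bot^{\mathsf A}}
\newcommand{\dd}{\mathbf d}
\newcommand{\dS}{\mathbf d_\dagger}
\newcommand{\dR}{\mathbf d_\ddagger}
\newcommand{\tr}[2]{#1{\dagger}#2}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\Pos}{\mathcal P}
\newcommand{\Ad}{\mathcal A}
\newcommand{\node}{\mathsf{node}}
\newcommand{\suc}{\mathsf{suc}}
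\newcommand{\ari}{\mathsf{ar}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\mto}{\stackrel{m}{\hookrightarrow}}
\newcommand{\pto}{\stackrel{p}{\hookrightarrow}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sff}{\mathsf f}
\newcommand{\sk}{\mathsf k}
\newcommand{\sS}{\mathsf s}
\newcommand{\sz}{\mathsf 0}
\newcommand{\from}{\mathsf{from}}
\newcommand{\pair}{\mathsf{pair}}

\title{Optimal and Sound Modes of Weak Convergence\\ for Term Graph Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bahr has given two approaches to weak convergence in term graph rewriting. In
the rigid approach, metric convergence is exactly the total fragment of partial
order convergence, but basic lazy computations fail to reach their result. In
the simple approach they reach it, but the correspondence is lost. We remove
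this trade-off with a new order on partial term graphs. It forms a complete
semilattice, is the ideal completion of the finite term graphs, and has the
convergence of the simple metric as its total fragment. We show that both the
order and its total fragment are maximal in a precise sense.

We then answer two questions left open by Bahr. First, weak metric convergence
is sound with respect to infinitary term rewriting in every term graph
rewriting system. For left-linear systems, the rigid order and the new order
are sound up to approximation, whereas the simple order is unsound. Second, if
left-hand sides are finite, every reduction to a finite total term graph in the
rigid or the new calculus can be compressed to finite length.
\end{abstract}

\section{Introduction}

A program that produces an infinite list never terminates, yet it has a
well-defined result. Infinitary term rewriting describes this result as the
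limit of a transfinite reduction. Limits may be taken in a metric space, which
gives \emph{$m$-convergence}, or as limits inferior in a partial order, which
gives \emph{$p$-convergence}. The latter marks the unstable parts of a term by
$\bot$, and the two notions agree when no $\bot$ occurs~\cite{bahr14}.

Bahr~\cite{bahr12} carried this picture over to term graphs. He constructed a
\emph{rigid} partial order $\leR$ and a \emph{rigid} metric $\dR$, and proved
that $m$-convergence is the total fragment of $p$-convergence and that metric
limits are preserved when term graphs are unravelled to terms. We strengthen
both theorems. We obtain the first for a strictly larger class of convergent
reductions, and we lift the second from limits to reductions. As
in~\cite{bahr12}, convergence means \emph{weak} convergence: there is no
condition on the depth of the contracted redexes.

\subsection{Motivation}

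\subsubsection{Lazy Evaluation}\label{sec:lazy}

We write term graphs as terms with named nodes. Thus $\sff(n,n)$ with $n=\sa$
has two nodes, while $\sff(\sa,\sa)$ has three. Consider the rule
$\from(x)\to x\cons\from(\sS(x))$, with $x$ shared. After $i$ steps, $\from(\sz)$
has become
\begin{equation}\label{eq:from}
  g_i = n_0\cons\dots\cons n_{i-1}\cons\from(n_i),
  \qquad\text{where } n_0=\sz,\quad n_{j+1}=\sS(n_j).
\end{equation}
The expected result is $g_\omega=n_0\cons n_1\cons\cdots$. However, each step
creates a new path to every $n_j$, and the rigid structures count this as a
change of $n_j$. The reduction has no limit in the rigid metric, and its rigid
limit inferior is $\bot\cons\bot\cons\cdots$.

Bahr's later work~\cite{bahr12rta,bahr18} uses a \emph{simple} order $\leS$ and
a \emph{simple} metric $\dS$, for which this reduction does converge to
$g_\omega$. But the total fragment of $p$-convergence for $\leS$ is not the
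convergence of any metric, and the correspondence is recovered there only by
passing to strong convergence. We shall keep $\dS$ and replace the order.

\subsubsection{Cyclic Term Graphs}

One step on a cyclic term graph stands for infinitely many term steps. The
intermediate terms may destroy information that the two end points have in
common. For instance, the rule $\sa\cons\sbb\cons x\to\sbb\cons x$ rewrites the
cycle $n=\sa\cons\sbb\cons n$ to the cycle $n=\sbb\cons n$. Both lists have $\sbb$
as their second entry, but contracting the outermost term redex gives
$\sbb\cons\sa\cons\sbb\cons\cdots$. Hence preservation of limits does not
imply that convergent reductions unravel to convergent reductions. Because of
such intermediate terms, soundness was left open in
\cite[Sections~9.1 and~10]{bahr12}.

\subsection{Contributions \& Related Work}

\subsubsection{Contributions}

\begin{enumerate}[(i)]
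\item We define the \emph{address order} $\leA$, which contains $\leR$. It forms
  a complete semilattice (Theorem~\ref{thm:semilattice}) and is the ideal
  completion of the finite term graphs (Theorem~\ref{thm:ideal}).
\item The total fragment of $p$-convergence for $\leA$ is exactly
  $m$-convergence for $\dS$ (Theorem~\ref{thm:main}). This is optimal among
  orders that introduce no sharing and among metrics for which unravelling is
  continuous, in the sense of Theorem~\ref{thm:optimal}.
\item In every term graph rewriting system, $m$-convergence for $\dR$ or $\dS$ is
  sound. In left-linear systems, $p$-convergence for $\leR$ or $\leA$ is sound up
  to approximation, and exactly sound for total results
  (Theorem~\ref{thm:sound}). Neither qualification can be dropped. For $\leS$,
  soundness fails even for total results (Proposition~\ref{prop:unsound}).
\item We prove the compression property asked for in
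  \cite[Section~9.3]{bahr12} for all systems with finite left-hand sides
  (Theorem~\ref{thm:compression}). It fails without this hypothesis.
\end{enumerate}
Table~\ref{tab} compares the three calculi. Its last row cannot hold together
with its second~\cite[Section~9.2]{bahr12}.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lccc@{}}
\toprule
 & $(\leR,\dR)$ & $(\leS,\dS)$ & $(\leA,\dS)$\\
\midrule
complete semilattice & yes & yes & \textbf{yes}\\
total $p$-convergence $=$ $m$-convergence & yes & no & \textbf{yes}\\
ideal completion of the finite term graphs & no & yes & \textbf{yes}\\
$\from(\sz)$ $p$-converges to $g_\omega$ & no & yes & \textbf{yes}\\
soundness of $m$-convergence & \textbf{yes} & \textbf{yes} & \textbf{yes}\\
soundness of $p$-convergence, as in (iii) & \textbf{yes} & \textbf{no} & \textbf{yes}\\
compression of $p$-convergence, as in (iv) & \textbf{yes} & \textbf{no} & \textbf{yes}\\
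limit inferior commutes with unravelling & no & yes & no\\
\bottomrule
\end{tabular}
\caption{Modes of weak convergence. Bold entries are results of this paper.}
\label{tab}
\end{table}

\subsubsection{Related Work}

The framework, the orders $\leS$, $\leI$, $\leR$ and both metrics are due to
Bahr~\cite{bahr12,bahr12rta,bahr18}. He proved soundness and completeness
theorems for \emph{strong} convergence in~\cite{bahr12rta}. To our knowledge,
only the preservation of limits was known for weak convergence.

Naming a node by its length-lexicographically least path is a classical device,
used for example for coset tables and Schreier transversals~\cite{sims}. The
simulation of one cyclic step by an infinite term reduction goes back to Farmer
and Watro~\cite{farmer} and Kennaway et al.~\cite{kksv94}. What we add is control
over the intermediate terms. For left-linear term rewriting, compression of
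$m$-convergent reductions with a finite result is due to Lucas~\cite{lucas}. Our
proof is a continuity argument of a kind that Kahrs~\cite{kahrs} also uses for
terms.

\subsection{Overview}

Section~\ref{sec:prelim} fixes notation and states the results we rely on.
Section~\ref{sec:order} develops the address order, and
Section~\ref{sec:metric} compares it with the simple metric.
Section~\ref{sec:rewriting} treats soundness, completeness and compression.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sequences \& Partial Orders}

A property of the members of a non-empty sequence $(a_\iota)_{\iota<\alpha}$
holds \emph{eventually} if, for some $\beta<\alpha$, it holds whenever
$\beta\le\iota<\alpha$. A \emph{complete semilattice} is a partially ordered set
with a least element, least upper bounds (lubs) of directed sets, and greatest
lower bounds (glbs) of non-empty sets. In it we put
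$\liminf_{\iota\to\alpha}a_\iota=\sup_{\beta<\alpha}\inf_{\beta\le\iota<\alpha}a_\iota$.

\subsection{Term Graphs \& Terms}

Let $\Sigma$ be a non-empty signature with finite arities, and let $\Sigma_\bot$
extend it by a constant $\bot$. In a \emph{graph}, each node $n$ has a label $f$
and successors $\suc_i(n)$ for $i<\ari(f)$. A \emph{term graph} $g$ is a finite or
infinite graph with a root $r^g$ from which all nodes are reachable. The term
graph of nodes reachable from $n$ in a graph $G$ is $G|_n$. We identify
isomorphic term graphs. Term graphs over $\Sigma_\bot$ are \emph{partial}, and
those over $\Sigma$ are \emph{total}.

A \emph{position} of a node is a sequence $\pi\in\mathbb N^*$ of edge indices
leading to it from the root. We write $\Pos(g)$ for the set of positions,
$\node_g(\pi)$ for the node at $\pi$, and $g(\pi)$ for its label. We write
$\pi\sim_g\pi'$ if $\node_g(\pi)=\node_g(\pi')$. The \emph{depth} of a node is the
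least length of its positions. A node or position is \emph{defined} if its label
is not $\bot$. Prefixes of defined positions are defined, and a term graph has
finitely many positions of each length.

A term graph is determined by $(\Pos(g),g(\cdot),\sim_g)$. Conversely, every
labelled tree domain with an equivalence that respects labels and successors
arises in this way~\cite[Lemma~4.24]{bahr12}. \emph{Terms} are the term graphs
for which $\sim_g$ is the identity. The \emph{unravelling} $\U(g)$ is the term
with the positions and labels of $g$.

On terms, $\dd(s,t)=2^{-d}$, where $d$ is the least depth at which $s$ and $t$
differ, and $\dd(s,s)=0$. We write $s\lebot t$ if each defined position of $s$ has
the same label in $t$. This order forms a complete semilattice. A position $\pi$
has the label $f\in\Sigma$ in $\liminf t_\iota$ iff the labels of $t_\iota$ at all
prefixes of $\pi$ are eventually constant, with value $f$ at $\pi$.

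\subsection{Partial Orders \& Metrics on Term Graphs}

A map between the nodes of two graphs is \emph{homomorphic in} $n$ if it preserves
the label of $n$ and commutes with each $\suc_i$ at $n$. A
\emph{$\bot$-homomorphism} $\phi\colon g\to_\bot h$ preserves the root and is
homomorphic in all defined nodes. It satisfies $\phi(\node_g(\pi))=\node_h(\pi)$,
so it is unique. Three partial orders from~\cite{bahr12} will be used:
\begin{itemize}
\item $g\leS h$ if there is a $\bot$-homomorphism $\phi\colon g\to_\bot h$;
\item $g\leI h$ if there is one that is injective on defined nodes;
\item $g\leR h$ if there is one such that $n$ and $\phi(n)$ have the same acyclic
  positions for every defined node $n$. A position is \emph{acyclic} if it visits
  no node twice.
\end{itemize}
By \cite[Lemma~4.19]{bahr12},
\begin{equation}\label{eq:simple}
  g\leS h\iff {\sim_g}\subseteq{\sim_h}\ \text{ and }\ g(\pi)=h(\pi)
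  \text{ for all defined positions $\pi$ of $g$.}
\end{equation}

The \emph{union} of a $\leS$-directed set $G$ has the positions
$\bigcup_{g\in G}\Pos(g)$ and the equivalence $\bigcup_{g\in G}{\sim_g}$. A position
has the label $f\in\Sigma$ if it does so in some $g\in G$, and the label $\bot$
otherwise. Any finitely many of these positions, equivalences and
$\Sigma$-labels occur in a single member of $G$, so the union is a term graph.
By~\eqref{eq:simple} it is the $\leS$-lub of $G$.

The \emph{truncation} $\tr gd$ consists of the nodes of $g$ of depth at most $d$,
where those of depth $d$ are relabelled $\bot$ and lose their outgoing edges. For
distinct total $g,h$, put $\dS(g,h)=2^{-d}$, where $d$ is greatest with
$\tr gd=\tr hd$. Thus $\dS(g,h)\le2^{-d}$ iff $\tr gd=\tr hd$. Clearly
$\dd(\U(g),\U(h))\le\dS(g,h)$.

We need the following results. Part (ii) is all that we use about $\dR$.

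\begin{theorem}[Bahr]\label{thm:bahr}\leavevmode
\begin{enumerate}[\upshape(i)]
\item The order $\leR$ is contained in $\leI$ and forms a complete semilattice
  whose directed lubs are unions \cite[Lemma~5.6, Theorems~5.12 and~5.15]{bahr12}.
\item A sequence of total term graphs converges in $\dR$ to a total term graph
  $g$ iff $g$ is its limit inferior for $\leR$
  \cite[Propositions~7.3 and~7.5]{bahr12}.
\item $\dS$ is a complete ultrametric. The order $\leS$ forms a complete
  semilattice, in which $\U(\liminf g_\iota)=\liminf\U(g_\iota)$
  \cite{bahr12rta,bahr18}.
\end{enumerate}
\end{theorem}

\subsection{Term Graph Rewriting Systems}\label{sec:grs}

We follow~\cite{barendregt,bahr12}. A \emph{rule} $\rho$ is a graph over $\Sigma$ and
a set of variables, with two nodes $l,r$ from which all nodes are reachable. Each
variable labels at most one node, and that node is reachable from $l$ and
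different from $l$. The two sides of $\rho$ are $\rho_l=\rho|_l$ and $\rho_r=\rho|_r$. A
\emph{term graph rewriting system} (GRS) $\R$ is a set of rules. It unravels to
the term rewriting system $\U(\R)$ with the rules $\U(\rho_l)\to\U(\rho_r)$, either
side of which may be infinite. We call $\R$ \emph{left-finite} if each $\rho_l$ has
finitely many nodes, and \emph{left-linear} if no variable occurs twice in any
$\U(\rho_l)$. Rules do not contain $\bot$.

A \emph{matching} of $\rho$ at a node $n$ of $g$ is a map $\mu$ from $\rho_l$ to $g$ with
$\mu(l)=n$ that is homomorphic in all non-variable nodes. It induces a \emph{step}
$g\to h$ as follows.
\begin{enumerate}[(1)]
\item Call the nodes of $\rho$ outside $\rho_l$ \emph{new}, and extend $\mu$ to them by
  the identity. Obtain $g^+$ by adding each new node $v$ to $g$, with its label and
  the successors $\mu(\suc_i(v))$.
\item Put $n'=\mu(r)$. Let $\tau$ map $n$ to $n'$ and fix all other nodes. Obtain
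  $g^\circ$ from $g^+$ by applying $\tau$ to the target of every edge.
\item Put $h=g^\circ|_{\tau(r^g)}$.
\end{enumerate}
If $n'=n$, then $h=g$. Otherwise $n$ is not a node of $h$.

A \emph{reduction} of length $\alpha$ is written $(g_\iota)_{\iota\le\alpha}$, with a
step $g_\iota\to g_{\iota+1}$ for each $\iota<\alpha$. It \emph{$m$-converges} for a
given metric, written $g_0\mto g_\alpha$, if all $g_\iota$ are total and
$g_\lambda=\lim_{\iota\to\lambda}g_\iota$ for each limit ordinal $\lambda\le\alpha$. It
\emph{$p$-converges} for a given complete semilattice, written $g_0\pto g_\alpha$, if
$g_\lambda=\liminf_{\iota\to\lambda}g_\iota$ for each such $\lambda$. Term reductions are
treated in the same way, using $\dd$ and $\lebot$.

\section{The Address Order on Term Graphs}\label{sec:order}

The order $\leS$ may merge defined nodes, which is why it does not correspond to
a metric. The order $\leI$ forbids merging but lacks glbs. The order $\leR$
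restores glbs by fixing all acyclic positions of each defined node. We show that
fixing a single position suffices.

\subsection{Addresses}

Write $\pi\prec\pi'$ if $\pi$ is shorter than $\pi'$, or of equal length and
lexicographically smaller. This well-orders $\mathbb N^*$, and $\pi\prec\pi'$ implies
$\pi\cdot\pi''\prec\pi'\cdot\pi''$.

\begin{definition}[address order]
The \emph{address} of a node is its $\prec$-least position. Let $\Ad(g)$ be the set
of addresses of the defined nodes of $g$, and let
\[
  \Ad^+(g)=\{\seq{}\}\cup\{\pi\cdot\seq i\mid \pi\in\Ad(g),\ i<\ari(g(\pi))\}.
\]
For partial term graphs $g,h$, define $g\leA h$ iff $g\leS h$ and
$\Ad(g)\subseteq\Ad(h)$.
\end{definition}

In other words, the $\bot$-homomorphism must preserve the address of every
defined node.

\begin{lemma}[addresses]\label{lem:addr}\leavevmode
\begin{enumerate}[\upshape(i)]
\item $\Ad(g)$ is closed under prefixes, and the address of every node of $g$ lies
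  in $\Ad^+(g)$.
\item If $g\leS h$ and $\pi\in\Ad(h)$ is a defined position of $g$, then
  $\pi\in\Ad(g)$.
\item Let $k\leS g\leS h$. Then $k\leA h$ implies $k\leA g$, and $k\leI h$ implies
  $k\leI g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\pi\cdot\pi''$ is an address and $\pi'\sim_g\pi$, then
$\pi'\cdot\pi''\sim_g\pi\cdot\pi''$, which excludes $\pi'\prec\pi$. So prefixes of
addresses are addresses. A proper prefix is defined, as its node has a successor.

(ii) A position $\pi'\prec\pi$ with $\pi'\sim_g\pi$ would also satisfy
$\pi'\sim_h\pi$.

(iii) The first claim follows from (ii). For the second, the
$\bot$-homomorphism from $k$ to $h$ factors through the one from $k$ to $g$, by
uniqueness.
\end{proof}

\begin{proposition}[partial order $\leA$]\label{prop:incl}
The relation $\leA$ is a partial order with ${\leR}\subseteq{\leA}\subseteq{\leI}$.
On terms it coincides with $\lebot$.
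\end{proposition}
\begin{proof}
It is the intersection of the partial order $\leS$ with a preorder. An address is
a shortest position and hence acyclic. So the address of a node is its least
acyclic position, which gives the first inclusion. If $g\leA h$, distinct defined
nodes of $g$ have distinct addresses, and these are addresses in $h$. Their images
are therefore distinct. Finally, in a term every position is an address.
\end{proof}

\begin{lemma}[local test for $\leS$]\label{lem:test}
Suppose that each $\pi\in\Ad(k)$ is a position of $g$ with $g(\pi)=k(\pi)$, and that
$\pi\sim_k\pi'$ implies $\pi\sim_g\pi'$ for all $\pi,\pi'\in\Ad^+(k)$. Then $k\leS g$.
\end{lemma}
\begin{proof}
Put $\phi(\node_k(\pi))=\node_g(\pi)$ for $\pi\in\Ad^+(k)$. This covers all nodes by
Lemma~\ref{lem:addr}(i), is unambiguous by assumption, and preserves the root. If
$n$ is a defined node with address $\pi$, then $\phi$ preserves its label, and
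$\phi(\suc_i(n))=\node_g(\pi\cdot\seq i)=\suc_i(\phi(n))$.
\end{proof}

\subsection{Convergence}

\begin{theorem}[complete semilattice]\label{thm:semilattice}
The partial term graphs form a complete semilattice under $\leA$. The lub of a
directed set is its union. The glb $k$ of a non-empty set $G$ satisfies $\Ad(k)=B$,
where $B$ is the set of those $\pi\in\bigcap_{g\in G}\Ad(g)$ such that each prefix of
$\pi$, including $\pi$, has the same label in all $g\in G$.
\end{theorem}
\begin{proof}
The least element is $\bot$.

Let $G$ be directed with union $u$. We claim that $\Ad(u)=\bigcup_{g\in G}\Ad(g)$. A
position in $\Ad(u)$ is defined in some $g\in G$, and lies in $\Ad(g)$ by
Lemma~\ref{lem:addr}(ii). Conversely, let $\pi\in\Ad(g)$ with $g\in G$, and let
$\pi'\sim_u\pi$. By directedness, $\pi'\sim_{g'}\pi$ for some $g'\in G$ with $g\leA g'$.
Since $\pi\in\Ad(g')$, we get $\pi\preceq\pi'$. So $\pi\in\Ad(u)$, proving the claim.
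As $u$ is the $\leS$-lub of $G$, the claim makes it the $\leA$-lub too.

Now let $G$ be any non-empty set. The set $B$ is closed under prefixes. Write
$f_\pi$ for the common label at $\pi\in B$, and put
\[
  Q=\{\seq{}\}\cup\{\pi\cdot\seq i\mid\pi\in B,\ i<\ari(f_\pi)\}.
\]
Then $B\subseteq Q\subseteq\Pos(g)$ for all $g\in G$. For $\pi,\pi'\in Q$, let
$\pi\approx\pi'$ iff $\pi\sim_g\pi'$ for all $g\in G$. A class of $\approx$ contains at most
one element of $B$, because a node has only one address. Define $k$ on the nodes
$Q/{\approx}$, with root $[\seq{}]$. For $\pi\in B$, the node $[\pi]$ has the label $f_\pi$
and the successors $[\pi\cdot\seq i]$. All other nodes have the label $\bot$. By
induction on length, each $\pi\in Q$ is a position of $[\pi]$, so $k$ is a term graph.

For each $g\in G$, the map $[\pi]\mapsto\node_g(\pi)$ is a $\bot$-homomorphism.
Lemma~\ref{lem:addr}(ii) gives $B\subseteq\Ad(k)$. Equality holds since every defined
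node of $k$ has a position in $B$. Hence $k$ is a $\leA$-lower bound of $G$.

Let $k'$ be another one. By Lemma~\ref{lem:addr}(i), each $\pi\in\Ad(k')$ lies in $B$
and has $k'(\pi)=f_\pi$. Thus $\Ad^+(k')\subseteq Q$. On this set, $\pi\sim_{k'}\pi'$ implies
$\pi\approx\pi'$ and hence $\pi\sim_k\pi'$. Lemma~\ref{lem:test} yields $k'\leS k$, and
so $k'\leA k$.
\end{proof}

By~\eqref{eq:simple}, every lower bound of a term is a term. Directed unions of
terms are terms as well. On sequences of terms, the limit inferior for $\leA$ is
therefore the usual one.

\begin{example}
Let $n=\sS(\sz)$, and consider $\sff(\sS(n),\sS(n))$ and $\sff(\sS(n),\sS(\sS(n)))$. Up
to the names of symbols, this is the pair without a $\leI$-glb from
\cite[Section~5.1]{bahr12}. Both $\sff(\sS(\sS(\sz)),\sS(\bot))$ and
$\sff(\sS(\bot),\sS(\sS(\bot)))$ are maximal lower bounds for $\leI$. For $\leA$, the
former is the glb. The latter is not a lower bound, because $\seq{1,0}$ is not an
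address in $\sff(\sS(n),\sS(n))$.
\end{example}

\subsection{Finite \& Maximal Term Graphs}

\begin{lemma}[truncations]\label{lem:trunc}\leavevmode
\begin{enumerate}[\upshape(i)]
\item $\tr gd$ is finite, $\tr gd\leA\tr g{(d+1)}\leA g$, and $g$ is the union of its
  truncations.
\item If $k\leI g$ and all nodes of $k$ of depth at most $d$ are defined, then
  $\tr kd=\tr gd$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Finiteness follows from the finiteness of arities. A position of $g$ of length
at most $d$ uses only edges that start at depth less than $d$. It is thus a position
of the same node in $\tr gd$. Conversely, every position in $\tr gd$ is a position of
the same node in $g$. So truncation preserves addresses, and the inclusion maps
witness both inequalities. Moreover, each position, label and equivalence of $g$
occurs in some truncation.

(ii) By induction on length, $k$ and $g$ have the same positions of length at most
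$d$, with the same labels. By injectivity, $\sim_k$ and $\sim_g$ agree on them. So the
$\bot$-homomorphism restricts to a depth-preserving bijection between the nodes
of depth at most $d$. This is an isomorphism of the truncations.
\end{proof}

\begin{lemma}[finite term graphs are compact]\label{lem:compact}
Let $G$ be $\leS$-directed with union $u$, and let $k$ be finite. If $k\leA u$, then
$k\leA g$ for some $g\in G$. The same holds for $\leI$.
\end{lemma}
\begin{proof}
As $\Ad^+(k)$ is finite, Lemma~\ref{lem:test} asks for finitely many
$\Sigma$-labels and equivalences. They are present in $u$, hence in a single $g\in G$.
So $k\leS g\leS u$, and Lemma~\ref{lem:addr}(iii) applies.
\end{proof}

\begin{theorem}[ideal completion]\label{thm:ideal}
Under $\leA$, the partial term graphs are the ideal completion of the finite
partial term graphs. The maximal elements are the total term graphs, and these
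are also maximal for $\leI$.
\end{theorem}
\begin{proof}
Finite term graphs are compact by Lemma~\ref{lem:compact}, and each term graph is
the lub of a chain of finite ones by Lemma~\ref{lem:trunc}(i). So the order is
algebraic, with the finite term graphs as its compact elements. This is the first
claim. If $g$ is total and $g\leI h$, then all truncations of $g$ and $h$ agree by
Lemma~\ref{lem:trunc}(ii), so $g=h$. If $g$ has a $\bot$-node, give that node a label
from $\Sigma$ and make it each of its own successors. The positions of the other
nodes do not change, so the result is strictly above $g$ for $\leA$.
\end{proof}

\section{Metric vs.\ Partial Order Convergence}\label{sec:metric}

\subsection{The Correspondence}

The following notion lets us treat the rigid order and the address order
together.

\begin{definition}[admissible orders]
A partial order on partial term graphs is \emph{admissible} if it is contained in
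$\leI$ and forms a complete semilattice whose directed lubs are unions.
\end{definition}

The order $\leR$ is admissible by Theorem~\ref{thm:bahr}(i). So is $\leA$, by
Proposition~\ref{prop:incl} and Theorem~\ref{thm:semilattice}.

\begin{lemma}[finite parts of a limit inferior]\label{lem:finite}
Let $g=\liminf_{\iota\to\alpha}g_\iota$ for an admissible order. If $k$ is finite and
$k\leI g$, then eventually $k\leI g_\iota$.
\end{lemma}
\begin{proof}
The term graph $g$ is the union of the chain
$h_\beta=\inf_{\beta\le\iota<\alpha}g_\iota$. By Lemma~\ref{lem:compact}, $k\leI h_\beta$ for
some $\beta$. Then $k\leI h_\beta\leI g_\iota$ for $\beta\le\iota<\alpha$.
\end{proof}

\begin{proposition}[total limits inferior]\label{prop:liminf}
For a non-empty sequence $(g_\iota)_{\iota<\alpha}$ of partial term graphs and a total
term graph $g$, the following are equivalent:
\begin{enumerate}[\upshape(a)]
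\item $g=\liminf_{\iota\to\alpha}g_\iota$ for some admissible order;
\item for each $d<\omega$, eventually $\tr{g_\iota}d=\tr gd$;
\item $g=\liminf_{\iota\to\alpha}g_\iota$ for $\leA$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a), and let $k=\tr g{(d+1)}$. By Lemmas~\ref{lem:trunc}(i)
and~\ref{lem:finite}, eventually $k\leI g_\iota$. The nodes of $k$ of depth at most $d$
are defined, so Lemma~\ref{lem:trunc}(ii) gives $\tr{g_\iota}d=\tr kd=\tr gd$.

Assume (b), and let $h$ be the limit inferior for $\leA$. For each $d$, eventually
$\tr gd=\tr{g_\iota}d\leA g_\iota$, whence $\tr gd\leA h$. Taking the lub over $d$ gives
$g\leA h$. Since $g$ is maximal, $g=h$.

Finally, (c) implies (a) because $\leA$ is admissible.
\end{proof}

\begin{theorem}[total $p$-convergence $=$ $m$-convergence]\label{thm:main}
Let $S=(g_\iota)_{\iota\le\alpha}$ be a reduction in a GRS. Then $S$ $m$-converges for
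$\dS$ iff $S$ $p$-converges for $\leA$ and all $g_\iota$ are total.
\end{theorem}
\begin{proof}
For total term graphs, condition (b) of Proposition~\ref{prop:liminf} says that
the sequence converges to $g$ in $\dS$. Apply the equivalence of (b) and (c) at each
limit ordinal $\lambda\le\alpha$.
\end{proof}

By Theorem~\ref{thm:bahr}(ii) and Proposition~\ref{prop:liminf}, every
$\dR$-limit is a $\dS$-limit. Thus Theorem~\ref{thm:main} covers all convergent
reductions of \cite[Theorem~8.10]{bahr12}. It covers strictly more.

\begin{example}
In~\eqref{eq:from}, we have $\tr{g_i}i=\tr{g_\omega}i$. So the reduction $m$-converges
for $\dS$ and $p$-converges for $\leA$ to $g_\omega$. The address of $n_j$ consists of $j$
ones followed by a zero and never changes. In contrast, the number of acyclic
positions of $n_0$ grows with $i$. No $\leR$-lower bound of a tail of the sequence
can therefore contain the symbol $\sz$, and neither can the rigid limit inferior.
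\end{example}

\subsection{Optimality}

\begin{theorem}[optimality]\label{thm:optimal}\leavevmode
\begin{enumerate}[\upshape(i)]
\item A reduction of total term graphs that $p$-converges for some admissible order
  also $p$-converges for $\leA$.
\item If $\le$ is a partial order with ${\leA}\subseteq{\le}\subseteq{\leI}$ in which any
  two elements have a glb, then ${\le}={\leA}$.
\item Let $\mathbf e$ be a metric on total term graphs for which $\U$ is continuous.
  If every $\dS$-limit is an $\mathbf e$-limit, then $\mathbf e$ and $\dS$ induce the same
  topology.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) This follows from Proposition~\ref{prop:liminf}.

(ii) Let $g\le h$ with $\phi\colon g\to_\bot h$, and suppose that
$\pi\in\Ad(g)\setminus\Ad(h)$. Let $\pi'\in\Ad(h)$ be the address of $\node_h(\pi)$. Then
$\pi'\ne\pi$ and $\pi'\sim_h\pi$.

Obtain $g'$ from $g$ by replacing each $\bot$-node $n$ with a fresh copy of the tree
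$\U(h|_{\phi(n)})$. The defined nodes of $g$ keep their positions, so $g\leA g'$. Also
$g'\leS h$ and $\U(g')=\U(h)$. By Lemma~\ref{lem:addr}(ii), $\pi'\in\Ad(g')$. As
$\pi\in\Ad(g')$ too, we have $\pi\not\sim_{g'}\pi'$.

Let $k$ be the glb of $g'$ and $h$ for $\leA$, and let $u$ be their glb for $\le$. By
Theorem~\ref{thm:semilattice}, $\pi'\in\Ad(k)$. Both $g$ and $k$ are $\le$-lower bounds
of $g'$ and $h$, so $g,k\le u$. Hence $\pi$ and $\pi'$ are defined positions of $u$. From
$u\leI h$ and $\pi\sim_h\pi'$ we get $\pi\sim_u\pi'$. From $u\leS g'$ we then get
$\pi\sim_{g'}\pi'$, a contradiction.

(iii) Otherwise there are $\varepsilon>0$ and a sequence $(g_i)_{i<\omega}$ with
$\mathbf e$-limit $g$ such that $\dS(g_i,g)\ge\varepsilon$ for all $i$. Fix $d$. By continuity
of $\U$, the positions of length at most $d$ in $g_i$ and their labels are eventually
those of $g$. There are finitely many equivalences on these positions, so
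$\tr{g_i}d$ takes only finitely many values. A diagonal argument gives a subsequence
along which each truncation is eventually constant. By completeness it has a
$\dS$-limit $h$, and $h\ne g$. This subsequence has the two $\mathbf e$-limits $g$ and $h$,
which is impossible.
\end{proof}

\section{Term Graph Rewriting vs.\ Term Rewriting}\label{sec:rewriting}

\subsection{Unravelling a Single Step}

We saw in the introduction that the terms between $\U(g)$ and $\U(h)$ may lose
information common to these two terms. The next lemma shows that they keep all
information common to $g$ and $h$ in the sense of $\leI$.

\begin{lemma}[interpolation]\label{lem:step}
For each step $g\to h$ in a GRS $\R$, there is a reduction $(t_j)_{j\le\ell}$ in $\U(\R)$
from $\U(g)$ to $\U(h)$, with $1\le\ell\le\omega$, that has the following properties.
\begin{enumerate}[\upshape(i)]
\item If $\ell=\omega$, then $\lim_{j\to\omega}t_j=\U(h)$.
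\item $\dd(t_j,\U(h))\le\dd(\U(g),\U(h))$ for all $j$.
\item If $k\leI g$ and $k\leI h$, then $\U(k)\lebot t_j$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the notation of Section~\ref{sec:grs} and one observation. Let $\psi$ be a map
from a graph $G$ to a graph $H$ that is homomorphic in all non-variable nodes, and
let each variable $x$ of $G$ label just one node $v_x$. Following paths from a node $v$
shows that
\begin{equation}\label{eq:subst}
  \U(H|_{\psi(v)})=\U(G|_v)\,\sigma,\qquad\text{where }\sigma(x)=\U(H|_{\psi(v_x)}).
\end{equation}
Put $s=\U(g|_n)$. Applied to $\mu\colon\rho\to g^+$, equation~\eqref{eq:subst} gives a
root step $s\to\U(g^+|_{n'})$ in $\U(\R)$. If $n'=n$, this step is $s\to s$ and $h=g$, so a
single step $\U(g)\to\U(g)$ has all the required properties.

Assume $n'\ne n$. Obtain $K$ from $g^+$ by relabelling $n$ with a fresh variable $z$ and
deleting its outgoing edges. Put
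\[
  C=\U(K|_{r^g}),\qquad D=\U(K|_{n'}),\qquad s'=\U(g^\circ|_{n'}).
\]
Then $z$ occurs in $C$, and $D\ne z$. Write $E[t]$ for the result of substituting $t$ for
$z$ in $E$, and call the positions of $z$ in $E$ its \emph{holes}. The identity
$K\to g^+$ and the map $\tau\colon K\to g^\circ$ are homomorphic in all nodes except $n$.
So~\eqref{eq:subst} yields
\[
  \U(g)=C[s],\qquad s\to D[s],\qquad \U(h)=C[s'],\qquad s'=D[s'].
\]
The same two maps show that each hole of $C$ is a position of $n$ in $g$ and of $n'$ in
$h$, and that each hole of $D$ is a path from $n'$ to $n'$ in $h$.

Let $E_0=C$. As long as $E_j$ has a hole, choose a shortest hole $\pi_j$ and obtain
$E_{j+1}$ by placing $D$ there. Put $t_j=E_j[s]$. Then $t_j\to t_{j+1}$, and by induction
$E_j[s']=\U(h)$ and
\begin{equation}\label{eq:holes}
  \text{each hole of $E_j$ extends a hole of $C$ and is a position of $n'$ in $h$.}
\end{equation}
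If the process stops at $E_\ell$, then $\ell\ge1$ and $t_\ell=E_\ell=\U(h)$. Otherwise put
$\ell=\omega$ and $t_\omega=\U(h)$. Claims (ii) and (iii) are trivial for $j=\ell$. For $j<\ell$
we have
\begin{equation}\label{eq:dist}
  \dd(t_j,\U(h))=\dd(E_j[s],E_j[s'])=2^{-|\pi_j|}\,\dd(s,s').
\end{equation}

(i) Since $D\ne z$, the $\pi_j$ are pairwise distinct positions of $h$. Their lengths
thus tend to infinity, and~\eqref{eq:dist} applies.

(ii) This follows from~\eqref{eq:dist}, because $|\pi_j|\ge|\pi_0|$
by~\eqref{eq:holes}.

(iii) Let $\pi$ be a defined position of $k$, so that $k(\pi)=g(\pi)=h(\pi)$. If no prefix
of $\pi$ is a hole of $E_j$, then $t_j(\pi)=E_j(\pi)=h(\pi)$. Otherwise $\pi$ extends a hole
$\pi'$ of $E_j$, which extends a hole $\pi''$ of $C$. Both are defined positions of $k$, and
$\pi'\sim_h\pi''$ by~\eqref{eq:holes}. Since $k\leI h$, it follows that $\pi'\sim_k\pi''$,
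and hence $\pi'\sim_g\pi''$. So $\pi'$ is a position of $n$ in $g$. The terms $\U(g)$ and $t_j$
therefore have the same subterm $s$ at $\pi'$, which gives $t_j(\pi)=g(\pi)$.
\end{proof}

\subsection{Soundness of Infinitary Term Graph Rewriting}

Unravelling is continuous for $\dS$. It is then also continuous for $\dR$, since
$\dR$-limits are $\dS$-limits. Part (i) below thus applies to both metrics.

\begin{theorem}[soundness]\label{thm:sound}
Let $\R$ be a GRS.
\begin{enumerate}[\upshape(i)]
\item If $g\mto h$ in $\R$, for any metric for which $\U$ is continuous, then
  $\U(g)\mto\U(h)$ in $\U(\R)$.
\item If $\R$ is left-linear and $g\pto h$ in $\R$, for any admissible order, then
  $\U(g)\pto t$ in $\U(\R)$ for some $t$ with $\U(h)\lebot t$. If $h$ is total, then
  $t=\U(h)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(g_\iota)_{\iota\le\alpha}$ be the given reduction. Lemma~\ref{lem:step} turns its
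$\iota$-th step into a term reduction of length $\ell_\iota$. Put $e(0)=0$,
$e(\iota+1)=e(\iota)+\ell_\iota$, and $e(\lambda)=\sup_{\iota<\lambda}e(\iota)$ for limit ordinals
$\lambda$. Concatenation gives a reduction $(t_\xi)_{\xi\le e(\alpha)}$ with
$t_{e(\iota)}=\U(g_\iota)$. A limit ordinal $\zeta\le e(\alpha)$ is either $e(\iota+1)$ with
$\ell_\iota=\omega$, or $e(\lambda)$ with $\lambda$ a limit ordinal. In the first case
$t_\zeta=\lim_{\xi\to\zeta}t_\xi$ by Lemma~\ref{lem:step}(i).

(i) Only the second case remains. For $\iota<\lambda$ and $e(\iota)\le\xi<e(\iota+1)$,
Lemma~\ref{lem:step}(ii) and the ultrametric inequality give
\[
  \dd(t_\xi,\U(g_\lambda))\le
  \max\{\dd(\U(g_\iota),\U(g_\lambda)),\ \dd(\U(g_{\iota+1}),\U(g_\lambda))\}.
\]
The right-hand side tends to $0$ as $\iota\to\lambda$, by continuity of $\U$.

(ii) We first show that, for every limit ordinal $\zeta\le e(\alpha)$,
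\begin{equation}\label{eq:lax}
  t_\zeta\lebot\liminf_{\xi\to\zeta}t_\xi.
\end{equation}
In the first case this follows from metric convergence. Let $\zeta=e(\lambda)$ and
$d<\omega$. By Lemma~\ref{lem:finite}, there is a $\beta<\lambda$ with
$\tr{g_\lambda}d\leI g_\iota$ for $\beta\le\iota<\lambda$. By Lemma~\ref{lem:step}(iii),
$\U(\tr{g_\lambda}d)\lebot t_\xi$ for $e(\beta)\le\xi<\zeta$. Hence
$\U(\tr{g_\lambda}d)\lebot\liminf_{\xi\to\zeta}t_\xi$. Every defined position of $g_\lambda$ is
defined in some truncation, so~\eqref{eq:lax} follows.

We now replay the steps to obtain a $p$-convergent reduction
$(u_\xi)_{\xi\le e(\alpha)}$ with $t_\xi\lebot u_\xi$. Put $u_0=t_0$. Suppose the step
$t_\xi\to t_{\xi+1}$ applies a term rule $L\to R$ at $\pi$ with substitution $\sigma$. As $L$ is
linear and does not contain $\bot$, the subterm of $u_\xi$ at $\pi$ is $L\sigma'$, where
$\sigma(x)\lebot\sigma'(x)$ for all variables $x$ of $L$. Contracting it gives $u_{\xi+1}$
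with $t_{\xi+1}\lebot u_{\xi+1}$. At a limit ordinal put
$u_\zeta=\liminf_{\xi\to\zeta}u_\xi$. Then $t_\zeta\lebot u_\zeta$, by~\eqref{eq:lax} and the
monotonicity of the limit inferior. Take $t=u_{e(\alpha)}$. The last claim holds
because total terms are maximal.
\end{proof}

\subsection{Limits of Soundness \& Completeness}

Theorem~\ref{thm:sound}(ii) concludes with an inequality, requires an admissible
order, and assumes left-linearity. We show that all three are necessary. Below,
$\sS^\omega$ is the term $\sS(\sS(\cdots))$.

\begin{example}[the inequality may be strict]
The rules $\sff(x,y)\to\sff(x,x)$ and $\sff(x,y)\to\sff(\sa,\sa)$ give a reduction that
alternates between $\sff(\sa,\sa)$ and $\sff(n,n)$ with $n=\sa$, as in
\cite[Example~9.10]{bahr12}. By Proposition~\ref{prop:liminf}, its limit inferior
is not total for any admissible order. Yet the term $\sff(\sa,\sa)$ reduces only to
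itself.
\end{example}

The simple order commutes with unravelling, so one might expect it to be exactly
sound. It is not even sound up to approximation.

\begin{proposition}[the simple order is unsound]\label{prop:unsound}
There are a left-linear GRS $\R$ with three finite rules and total term graphs $g,h$
such that $g\pto h$ for $\leS$, but not $\U(g)\pto\U(h)$ in $\U(\R)$.
\end{proposition}
\begin{proof}
Take the following rules, whose two sides share only variables:
\begin{align*}
  \rho_1\colon&\quad \sff(y)\cons\sa\cons x\to\sff(\sS(y))\cons\sbb\cons\sbb\cons x,\\
  \rho_2\colon&\quad \sff(y)\cons\sbb\cons\sbb\cons x\to\sff(\sS(y))\cons\sa\cons x,\\
  \rho_3\colon&\quad \sk(x_0\cons x_1\cons\dots\cons x_6\cons x)\to\pair(x_0,x_6).
\end{align*}
Start from $g=\sk(n)$ with $n=\sff(\sz)\cons\sa\cons n$, and apply $\rho_1$ and $\rho_2$
alternately. The $i$-th term graph represents a list of period $2$ or $3$ whose entries
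$0$ and $6$ are $\sff(\sS^i(\sz))$. By Theorem~\ref{thm:bahr}(iii), the limit inferior
represents an infinite list whose entries $0$ and $6$ are $\sff(\sS^\omega)$. A
$\rho_3$-step then gives $h$ with $\U(h)=\pair(\sff(\sS^\omega),\sff(\sS^\omega))$.

Suppose $\U(g)\pto\U(h)$. Up to the first root step, every term has the form $\sk(L)$.
Here $L$ is an infinite list whose entries contain neither $\cons$ nor $\sk$, and no two
adjacent entries have the root symbol $\sff$. Indeed, these properties are preserved
by $\rho_1$, by $\rho_2$ and by limits inferior. The root step yields a normal form, so
entries $0$ and $6$ must be $\sff(\sS^\omega)$ when it takes place.

Only steps at position $\seq0$ change entry $0$, and each adds one $\sS$. So infinitely
many of them precede the root step. Let $\lambda$ be the supremum of the indices of
the first $\omega$ of them. Each of these steps switches entry $1$ between $\sa$ and
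$\sbb$. Moreover, no entry $j\ge2$ has the root symbol $\sff$ both before and after such a
step. For $j=2$, one of the two entries is $\sbb$. For $j\ge3$, they are the adjacent
entries $j-3$ and $j-2$ of the list matched by $x$.

Hence, at stage $\lambda$, entry $1$ is $\bot$ and only entry $0$ has the root symbol $\sff$.
The only redex is at the root, and contracting it does not give $\U(h)$.
\end{proof}

\begin{proposition}[left-linearity is necessary]\label{prop:linear}
There are a GRS $\R$ with three finite rules and total term graphs $g,h$ such that
$g\pto h$ for $\leA$, but not $\U(g)\pto\U(h)$ in $\U(\R)$.
\end{proposition}
\begin{proof}
Take the following rules, where $c,w,x,y$ are variables and $q$ names a shared node
$\sff(\sbb,\sz,\sz,\sz)$:
\begin{align*}
  \rho_1\colon&\quad l\to r,\quad\text{where } l=\sff(\sa,c,x,y)\text{ and }r=\sff(\sbb,\sS(c),l,r),\\
  \rho_2\colon&\quad \sff(\sbb,c,w,\sff(\sbb,c,x,y))\to\sff(\sa,c,q,q),\\
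  \rho_3\colon&\quad \sk(\sff(w,c,x,x))\to c.
\end{align*}
Call the first two arguments of $\sff$ its \emph{flag} and its \emph{counter}.
Alternating $\rho_1$ and $\rho_2$ from $g=g_0$ gives
\[
  g_{2i}=\sk(\sff(\sa,\sS^i(\sz),q,q)),\qquad
  g_{2i+1}=\sk(n)\ \text{ with }\ n=\sff(\sbb,\sS^{i+1}(\sz),n,n).
\]
The positions $\seq{0,2}$ and $\seq{0,3}$ are equivalent throughout, and neither is an
address in $g_{2i+1}$. By the construction of glbs in
Theorem~\ref{thm:semilattice}, the limit inferior is $\sk(\sff(\bot,\sS^\omega,v,v))$ with
$v=\bot$. Now $\rho_3$ gives $h=\sS^\omega$.

Suppose $\U(g)\pto\sS^\omega$. The first root step returns the counter of the subterm at
$\seq0$, which is a normal form. So infinitely many steps at $\seq0$ precede it. Let
$\lambda$ be the supremum of the indices of the first $\omega$ of them. These steps
alternate between $\rho_1$ and $\rho_2$.

After such a $\rho_1$-step, the subterm at $\seq{0,3}$ has the flag $\sbb$ and the same
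finite counter as the subterm at $\seq0$. The next $\rho_2$-step at $\seq0$ requires this
again. No step at $\seq{0,3}$ can occur in between: the first one would change the
flag to $\sa$, and the flag can return to $\sbb$ only with a larger counter. After the
$\rho_2$-step, the subterm at $\seq{0,3}$ is the normal form $\sff(\sbb,\sz,\sz,\sz)$. Thus
before stage $\lambda$ it always has the form $\sff(\sbb,\dots)$. The subterm at $\seq{0,2}$
always has the root symbol $\sff$. Comparing the terms just before and just after the
$\rho_1$-steps at $\seq0$ now shows that the term at stage $\lambda$ is
\[
  \sk\bigl(\sff(\bot,\ \sS^\omega,\ \sff(\bot,\bot,\bot,\bot),\ \sff(\sbb,\bot,\bot,\bot))\bigr).
\]
This is a normal form, a contradiction.
\end{proof}

The converse of soundness fails already for finite reductions, since shared
redexes cannot be contracted separately. For weak convergence, it fails even for
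reductions to normal form in orthogonal systems. The following example uses an
infinite family of rules with a growing counter, a device also found in
Simonsen's counterexample to confluence~\cite{simonsen}.

\begin{example}[failure of completeness]\label{ex:incomplete}
For $i<\omega$, take the rules
\[
  \sff(\sS^{2i}(\sz),x,y)\to\sff(\sS^{2i+1}(\sz),x,x),\qquad
  \sff(\sS^{2i+1}(\sz),x,y)\to\sff(\sS^{2i+2}(\sz),x,\sa).
\]
They are left-linear and do not overlap. The term $\sff(\sz,\sa,\sa)$ $m$-converges to the
normal form $\sff(\sS^\omega,\sa,\sa)$. There is only one term graph reduction of length
$\omega$ from $\sff(\sz,\sa,\sa)$, and in it the last two arguments are alternately
unshared and shared. For any admissible order, its limit inferior is not total by
Proposition~\ref{prop:liminf}. By Lemma~\ref{lem:finite} it contains no $\sz$, and hence
no redex. So no reachable term graph unravels to $\sff(\sS^\omega,\sa,\sa)$.
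\end{example}

\subsection{Finite Representations of Transfinite Reductions}

We finally show that a finite total result never needs a transfinite reduction.
The proof pulls finite parts of the result back through the reduction. It needs no
linearity assumption, because a repeated variable in a term graph rule tests
equality of nodes, and this is a finite condition.

\begin{lemma}[lifting of steps]\label{lem:lift}
If $k\leI g$ and $k\to k'$, then there is a step $g\to g'$ with $k'\leI g'$.
\end{lemma}
\begin{proof}
Let $\psi\colon k\to_\bot g$, and let the given step use the matching $\mu$ at $n$, with $n'$
and $\tau_k$ as in Section~\ref{sec:grs}. As rules do not contain $\bot$, the map $\mu$ sends
non-variable nodes to defined nodes. So $\psi\circ\mu$ is a matching at $m=\psi(n)$. It
induces a step $g\to g'$, with corresponding data $m'$ and $\tau_g$. Extend $\psi$ by the
identity on new nodes. Then $\psi\colon k^+\to g^+$ is homomorphic and injective on
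defined nodes, and $\psi(n')=m'$.

If $n'=n$, then $m'=m$, so $k'=k$ and $g'=g$. Otherwise put $\chi=\tau_g\circ\psi$. Since
$\chi(n)=m'=\chi(n')$, we have $\chi\circ\tau_k=\chi$. In particular, $\chi$ maps the root
$\tau_k(r^k)$ of $k'$ to the root $\tau_g(r^g)$ of $g'$. Let $v$ be a defined node of $k'$. Then
$v\ne n$, so $\psi(v)\ne m$ by injectivity, and $\chi(v)=\psi(v)$. Thus $\chi$ is injective on
these nodes and preserves their labels. Moreover,
\[
  \chi(\suc^{k^\circ}_i(v))=\chi(\suc^{k^+}_i(v))
  =\tau_g(\suc^{g^+}_i(\psi(v)))=\suc^{g^\circ}_i(\chi(v)).
\]
So $\chi$ maps $k'$ into $g'$ and witnesses $k'\leI g'$.
\end{proof}

\begin{lemma}[steps use finite information]\label{lem:pull}
Let $g\to h$ in a left-finite GRS, and let $u\leI h$ be finite. Then there are a finite
$k\leI g$ and a step $k\to k'$ with $u\leI k'$.
\end{lemma}
\begin{proof}
Let $\mu$ be the matching, and let $\chi\colon u\to_\bot h$. Choose $d$ greater than the depth
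in $g$ of each of the finitely many nodes of $g$ in the image of $\mu$ or $\chi$. Put
$k=\tr gd$. Then $\mu$ is also a matching in $k$, and it induces a step $k\to k'$. The term
graphs $k'$ and $h$ have the same root. Every node in the image of $\chi$ belongs to
$k^\circ$, with the same label and successors as in $g^\circ$. Hence $\chi$ witnesses
$u\leI k'$.
\end{proof}

\begin{theorem}[compression]\label{thm:compression}
In a left-finite GRS, suppose that $g\pto h$ for an admissible order, or that $g\mto h$
for $\dS$ or $\dR$. For every finite $u\leI h$, there is a finite reduction $g\to^*g'$ with
$u\leI g'$. In particular, if $h$ is finite and total, then $g\to^*h$.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:bahr}(ii), it suffices to consider a reduction
$(g_\iota)_{\iota\le\alpha}$ that $p$-converges for an admissible order. We use induction on
$\alpha$. The case $\alpha=0$ is trivial. If $\alpha$ is a limit ordinal, Lemma~\ref{lem:finite}
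gives $\beta<\alpha$ with $u\leI g_\beta$, and the induction hypothesis applies.

If $\alpha=\beta+1$, Lemma~\ref{lem:pull} gives a finite $k\leI g_\beta$ and a step $k\to k'$ with
$u\leI k'$. By the induction hypothesis, $g\to^*g''$ with $k\leI g''$. By
Lemma~\ref{lem:lift}, $g''\to g'$ with $u\leI k'\leI g'$.

For the last claim take $u=h$, which is $\leI$-maximal by Theorem~\ref{thm:ideal}.
\end{proof}

\begin{example}[both hypotheses are necessary]
Consider the rules $\sa\to\sS(\sa)$ and $\sff(\sS^\omega)\to\sbb$, the second with an infinite
tree as its left-hand side. Then $\sff(\sa)\mto\sbb$, but not $\sff(\sa)\to^*\sbb$.

For $\leS$, consider the rules $\sff(w,x,y)\to\sff(w,w,\sa)$ and $\sff(w,x,y)\to\sff(\sa,y,y)$.
With $n=\sa$, the finite reducts of $\sff(n,n,\sa)$ are this term graph and $\sff(\sa,n,n)$.
By~\eqref{eq:simple}, their $\leS$-glb is the term $\sff(\sa,\sa,\sa)$. Alternating between
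them thus $p$-converges to a finite total term graph that no finite reduction
reaches.
\end{example}

\section{Conclusions \& Future Work}

The address order provides a weak partial order calculus whose total fragment is
the simple metric calculus. It keeps the correspondence of the rigid calculus and
the finite approximations of the simple one. Its soundness and compression
properties rest on injectivity on defined nodes, which it shares with the rigid
order. Both properties fail for the simple order.

Our results on completeness are only negative. Example~\ref{ex:incomplete} uses
infinitely many rules, and we make no claim about completeness for normal forms in
finite orthogonal systems. Also, $\leA$ is a maximal admissible order but not the
only one, since breaking ties from right to left gives another. We have not
classified these orders.

\end{document}
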